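\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\kbar{{\overline{k}}}
\def\hhat{{\widehat{h}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Finiteness of integral torsion points]{A short proof of the finiteness of integral torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker, Ih, and Rumely showed that on an elliptic curve over a number field, only finitely many torsion points are $S$-integral with respect to a given nontorsion point. We deduce this from one positivity property of local heights, using no equidistribution theorem and no description of the Galois action on torsion points. We also give a direct proof of the weak bound for a linear form in elliptic logarithms that is needed, so that only textbook facts are quoted.
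\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E$ over a number field $k$, a model $\cE$ of $E$ over the ring of integers of $k$, and a finite set $S$ of places of $k$ which includes every archimedean one. Our purpose is to give a short proof of the following theorem of Baker, Ih, and Rumely \cite{BIR}:

\begin{theorem} \label{MainThm}
For every nontorsion point $\alpha \in E(\kbar)$, the torsion points of $E(\kbar)$ that are $S$-integral with respect to $\alpha$ form a finite set.
\end{theorem}

\noindent Here $\xi$ is called $S$-integral with respect to $\alpha$ if the Zariski closures of the two points in $\cE$ can meet only above $S$.

The proof in \cite{BIR} shows, at each place, that the average of a local height over the conjugates of $\alpha-\xi$ tends to $0$. It uses Serre's open image theorem, the theory of complex multiplication, lattice point counts in Galois orbits, Chambert-Loir's equidistribution theorem, and the theorem of David and Hirata-Kohno on linear forms in elliptic logarithms. We use none of these, and we compute no limits.

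The idea is this. Suppose $\alpha \in E(k)$, and let $\xi$ be an $S$-integral torsion point of order $N$, with conjugates $\xi_1,\ldots,\xi_D$. If $\hhat_S$ is the part of the canonical height $\hhat$ contributed by the places in $S$, then
\begin{equation} \label{Signs}
\hhat_S(\alpha-\xi_i) \ = \ \hhat(\alpha), \qquad
\hhat_S(\xi_i-\xi_j) \ \le \ 0 \quad (i \ne j).
\end{equation}
We show that these numbers are the off-diagonal entries of a positive semidefinite matrix whose diagonal entries equal a number $M$ bounded by a power of $\log N$. So we have $D$ vectors, no two at an acute angle, each having inner product $\hhat(\alpha)>0$ with one further vector. This forces $\sqrt{D}\,\hhat(\alpha) \le M$. The same positivity, applied to the multiples of $\xi$, gives $N \ll DM$. Hence $N \ll M^3$, and $N$ is bounded.

Section \ref{SecMain} carries this out. It needs one Diophantine estimate, Proposition \ref{LinForm}, which is much weaker than the theorem of David and Hirata-Kohno. A reader willing to quote that theorem, as \cite{BIR} does, can stop at the end of Section \ref{SecMain}. Section \ref{SecLF} proves the estimate from scratch.

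We use the following notation. For a place $v$ of $k$, let $|\cdot|_v$ be the absolute value on $\kbar_v$ extending the usual real or $p$-adic one on $\QQ$. Let $\lambda_v : E(\kbar_v)\setminus\{0\} \to \RR$ be the N\'eron local height, normalized as in \cite[VI.1]{Sil2}; it is an even function. If $K/k$ is finite and $0 \ne P \in E(K)$, then by \cite[VI.2]{Sil2}
\begin{equation} \label{Decomp}
\hhat(P) \ = \ \sum_v \frac{[k_v:\QQ_v]}{[K:\QQ]}
\sum_{\iota : K/k \hookrightarrow \kbar_v} \lambda_v(\iota P).
\end{equation}
We define $\hhat_S(P)$ by restricting the outer sum to $v \in S$; it does not depend on $K$. The absolute logarithmic Weil height is written $h$. A real even function $g$ on an abelian group is \emph{positive definite} if $\sum_{i,j} t_it_j\, g(P_i-P_j) \ge 0$ for all finite families of points $P_i$ and real numbers $t_i$.

\section{Integral torsion points on elliptic curves.} \label{SecMain}

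\subsection{The finiteness theorem}

We first collect the standard properties of local heights that will be used.

\begin{proposition} \label{Local}
Let $v$ be a place of $k$.

$A)$ Suppose $v$ is archimedean, and write $E(\kbar_v) = \CC/\Lambda$, where $\Lambda$ has covolume $A$. On $\CC\setminus\Lambda$, the function $\lambda_v(z)+\log\dist(z,\Lambda)$ is bounded and $\lambda_v(z)-\pi|z|^2/(2A)$ is harmonic. All Fourier coefficients of $\lambda_v$ are nonnegative.

$B)$ Suppose $v$ is nonarchimedean. Then $\lambda_v = a_v+b_v$, where $b_v$ is a bounded positive definite function on $E(\kbar_v)$, and $a_v \ge 0$. With the convention $a_v(0)=\infty$, the set $U_s = \{P : a_v(P)>s\}$ is a subgroup for each $s \ge 0$, and it is torsion-free for large $s$. If $E$ has good reduction, then $b_v=0$ and $U_0$ is the kernel of reduction.
\end{proposition}

\begin{proof}
For A), see \cite[II.5]{Lang} or \cite[\S2.2]{BP}. Part B) is read off from the formulas in \cite[VI.4]{Sil2} or \cite[\S3.2]{BP}, as follows. Over $\kbar_v$, either $E$ has good reduction or it is a Tate curve $\kbar_v^{\times}/q^{\ZZ}$. In the first case $b_v=0$, and $a_v$ is $-\log|z|_v$ on the formal group, with parameter $z$, and $0$ elsewhere. In the second, $a_v$ is $-\log|1-z|_v$ on the classes of elements with $|z|_v=1$ and $0$ elsewhere, while
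\[
b_v(z) \ = \ \log|q^{-1}|_v \sum_{m \ge 1} \frac{1}{2\pi^2m^2}
\cos\Big(2\pi m\,\frac{\log|z|_v}{\log|q|_v}\Big).
\]
In both cases the formal logarithm embeds $U_s$ in the additive group of $\kbar_v$ when $s$ is large \cite[IV.6.4]{Sil1}.
\end{proof}

The theorem follows from the next two propositions, whose proofs are given in \S\ref{SecLocal}. In the first, it is essential that the weights may have either sign.

\begin{proposition}[Positivity] \label{Pos}
For each place $v$ there is a constant $c_v \ge 0$ with the following property. Let $M_0 \ge 0$, and let $P_1,\ldots,P_n \in E(\kbar_v)$ be distinct points with $\lambda_v(P_i-P_j) \le M_0$ for $i \ne j$. Then for all real $t_1,\ldots,t_n$,
\[
\sum_{i \ne j} t_it_j\,\lambda_v(P_i-P_j) \ \ge \ -(M_0+c_v)\sum_i t_i^2 .
\]
\end{proposition}

\begin{proposition}[Separation] \label{Sep}
Let $\alpha \in E(k)$ be nontorsion. There are constants $C,\kappa>0$ such that for all $v \in S$, all $N \ge 2$, and all distinct $P,P' \in E[N]\cup\{\alpha\} \subset E(\kbar_v)$,
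\[
\lambda_v(P-P') \ \le \ C(\log N)^{\kappa}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Integral points remain integral if we enlarge $S$, or if we enlarge $k$ and replace $S$ by the places above it. So we may suppose that $\alpha \in E(k)$, and that outside $S$ the model $\cE$ is a Weierstrass model with good reduction.

Let $\xi$ be a point of order $N \ge 2$ which is $S$-integral with respect to $\alpha$, and let $\xi_1,\ldots,\xi_D$ be its conjugates over $k$. By Proposition \ref{Local}.B, the terms of (\ref{Decomp}) with $v \notin S$ are nonnegative, and by integrality they vanish for $P=\alpha-\xi_i$. Since $\hhat(\alpha-\xi_i)=\hhat(\alpha)$ and $\hhat(\xi_i-\xi_j)=0$, this proves (\ref{Signs}).

Put $M = \sum_{v \in S}\big(C(\log N)^{\kappa}+c_v\big)$. Given distinct points $P_i \in E[N]\cup\{\alpha\}$, apply Propositions \ref{Pos} and \ref{Sep} to the points $\iota P_i$, for each $v \in S$ and each $\iota$ in (\ref{Decomp}). For a fixed $v$ the weights in (\ref{Decomp}) add up to at most $1$, so
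\begin{equation} \label{Global}
\sum_{i \ne j} t_it_j\,\hhat_S(P_i-P_j) \ \ge \ -M\sum_i t_i^2 .
\end{equation}
Take the points $\alpha,\xi_1,\ldots,\xi_D$ with weights $-\sqrt{D},1,\ldots,1$. By (\ref{Signs}) the left side is at most $-2D^{3/2}\,\hhat(\alpha)$, and the right side is $-2DM$. Thus
\begin{equation} \label{Upper}
\sqrt{D}\;\hhat(\alpha) \ \le \ M .
\end{equation}

Next we bound $D$ from below. Fix an archimedean place $v_0$. Cover the torus $E(\kbar_{v_0})$ by finitely many sets, independent of $\xi$, so small that $\lambda_{v_0}(P-P') \ge 1$ for distinct $P,P'$ in the same set. Let $K=k(\xi)$, and fix $\iota_0 : K/k \hookrightarrow \kbar_{v_0}$. One of the sets contains the images under $\iota_0$ of $n \gg N$ distinct multiples $P_1,\ldots,P_n$ of $\xi$. Repeat the derivation of (\ref{Global}) for these points with all $t_i=1$, but use the lower bound $n(n-1)$ for the sum at $(v_0,\iota_0)$. This gives
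\[
0 \ \ge \ \sum_{i \ne j} \hhat_S(P_i-P_j) \ \ge \ \frac{n(n-1)}{D\,[k:\QQ]} - Mn ,
\]
so $N \ll DM$. As $\hhat(\alpha)>0$, (\ref{Upper}) now yields $N \ll M^3 \ll (\log N)^{3\kappa}$, with constants independent of $\xi$. Therefore $N$ is bounded, and there are only finitely many $\xi$.
\end{proof}

This argument owes several ideas to earlier work. With all $t_i=1$, inequalities like Proposition \ref{Pos} go back to Faltings and Elkies (see \cite[VI.5]{Lang}), and they are the basis of the discrepancy bounds of Baker and Petsche \cite{BP}. Our bound $N \ll DM$ is a weak form of a theorem of Masser \cite{Mas}, proved by the pigeonhole method of Hindry and Silverman \cite{HS}. Favre and Rivera-Letelier \cite{FRL} obtain quantitative equidistribution by smoothing point masses and applying the Cauchy--Schwarz inequality to the energy pairing, and (\ref{Upper}) is a discrete relative of that step. The discreteness of torsion points at finite places is used in \cite{BIR}, \cite{Pet}, and \cite{Yap}.

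The closest work we know is that of Yap \cite{Yap}, who proves uniform versions of Theorem \ref{MainThm}. He derives a rate of convergence for the local averages from the methods of \cite{BP}, \cite{FRL}, and \cite{Pet}, working on Berkovich spaces at the finite places, and he quotes bounds for linear forms in logarithms. The saving here comes from putting $\alpha$ into the configuration with a negative weight, after which no test functions or limit measures are needed. Logarithmic equidistribution on abelian varieties is the subject of the recent preprint \cite{dJLS}, which we have not been able to consult.

\subsection{Positivity and separation for local heights.} \label{SecLocal}

We now prove Propositions \ref{Pos} and \ref{Sep}, one place at a time.

\subsubsection{The Nonarchimedean Case}

Put $M_1 = M_0+\sup|b_v|$ and
\[
g \ = \ b_v+\min(a_v,M_1) \ = \ b_v+\int_0^{M_1} \mathbf{1}_{U_s}\,ds .
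\]
The indicator function of a subgroup is positive definite, because its quadratic form is a sum of squares, one for each coset. Hence $g$ is positive definite. Since $g(P_i-P_j)=\lambda_v(P_i-P_j)$ for $i \ne j$, and $g(0)=M_0+O(1)$, Proposition \ref{Pos} follows.

For Proposition \ref{Sep}, fix $s$ such that $U_s$ is torsion-free. Distinct torsion points lie in distinct cosets of $U_s$, and in particular at most one lies in $\alpha+U_s$. That point is not $\alpha$, and $\lambda_v$ is bounded outside $U_s$. So $\lambda_v(P-P')$ is bounded independently of $N$.

\subsubsection{The Archimedean Case}

Put $r=e^{-M_0-c}$. By Proposition \ref{Local}.A we can choose $c$, depending only on $\Lambda$, so that all nonzero periods have length greater than $4r$ and the closed discs of radius $r$ about the $P_i$ are disjoint. Comparing areas gives $n\pi r^2 \le A$.

Let $g(z)$ be the mean of $\lambda_v(z+w_1+w_2)$ over $|w_1|=|w_2|=r$. The mean of $\log|z+w|$ over $|w|=r$ is $\log\max(|z|,r)$. Hence $g$ is continuous, and $g(0)=-\log r+O(1)=M_0+O(1)$. The Fourier coefficients of $g$ are those of $\lambda_v$ multiplied by squares of real numbers, so they are nonnegative. Thus $g$, the uniform limit of its Fej\'er means, is positive definite. For $i \ne j$, the mean value property of $\lambda_v(z)-\pi|z|^2/(2A)$ gives $g(P_i-P_j)=\lambda_v(P_i-P_j)+\pi r^2/A$. Therefore
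\[
0 \ \le \ \sum_{i \ne j} t_it_j\,\lambda_v(P_i-P_j)
+\frac{\pi r^2}{A}\sum_{i \ne j}t_it_j+g(0)\sum_i t_i^2 .
\]
The middle term is at most $(n\pi r^2/A)\sum t_i^2 \le \sum t_i^2$. This proves Proposition \ref{Pos}.

For Proposition \ref{Sep}, use $v$ to regard $k$ as a subfield of $\CC$. Write $E$ as $y^2=4x^3-g_2x-g_3$ with $g_2,g_3 \in k$, let $\Lambda=\ZZ\omega_1+\ZZ\omega_2$ be the period lattice, and choose $u$ with $\alpha=(\wp(u),\wp'(u))$. We need the following estimate.

\begin{proposition} \label{LinForm}
For every sufficiently large integer $H$, and all $\beta_1,\beta_2 \in \QQ$ with $h(\beta_1),h(\beta_2) \le H$,
\[
|u-\beta_1\omega_1-\beta_2\omega_2| \ > \ \exp(-H^{820}).
\]
\end{proposition}

\noindent It is proved in Section \ref{SecLF}. The theorem of David and Hirata-Kohno \cite{DHK} gives it with $O(H)$ in place of $H^{820}$, but the exponent is of no importance to us.

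A point of $\frac1N\Lambda$ nearest to $u$ has the form $\beta_1\omega_1+\beta_2\omega_2$ with rational $\beta_i$ of height at most $\log N+O(1)$. Also, distinct points of $\frac1N\Lambda$ are at distance $\gg 1/N$. By Propositions \ref{Local}.A and \ref{LinForm}, Proposition \ref{Sep} holds with $\kappa=820$. \qed

\begin{remark}
The analogue for roots of unity, \cite[Theorem 2.1]{BIR}, follows in the same way from the functions $\lambda_v(z)=\log^+|z|_v-\log|1-z|_v$, which decompose $h$. At finite places they satisfy Proposition \ref{Local}.B with $b_v=0$. At infinite places
\[
\lambda_v(e^{s+i\theta}) \ = \ \sum_{m \ge 1} m^{-1}e^{-m|s|}\cos m\theta
\]
is a sum of positive definite functions. By partial summation, stopping at $m=\lceil ne^{M_0}\rceil$ changes it by at most $2/n$ wherever $\lambda_v \le M_0$. So Proposition \ref{Pos} holds with $\log n+O(1)$ in place of $c_v$. Baker's theorem \cite[Theorem 3.1]{Baker} gives $|\alpha-\zeta|_v \ge N^{-O(1)}$ for $\zeta$ of order $N \ge 2$. Then (\ref{Upper}) becomes $\sqrt{D}\,h(\alpha) \ll \log N$, whereas $D \ge \varphi(N)/[k:\QQ]$.
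\end{remark}

\section{Approximation of an elliptic logarithm by periods.} \label{SecLF}

In this section we prove Proposition \ref{LinForm}. The auxiliary function is of the kind introduced by Gel'fond and Baker, and the use of the addition formula in Step 1 is the device usually credited to Baker, Coates, and Anderson. General theorems on elliptic logarithms also require a zero estimate on a group variety. We get by with the fact that a nonzero polynomial of degree less than $R$ cannot have $R$ roots. This is possible because we examine only the leading form of the auxiliary function, at the first point where its order of vanishing drops. That form is then treated by an argument in the spirit of Gel'fond's criterion with multiplicities (compare \cite{LR}).

Implied constants, and the meaning of ``sufficiently large'', depend only on $k$, $\omega_1$, $\omega_2$, and $u$. The height of a tuple $(\gamma_1,\gamma_2,\ldots)$ means $h(1:\gamma_1:\gamma_2:\cdots)$, and the height of a polynomial is that of its tuple of coefficients. A tuple of height at most $s$ in a field of bounded degree has a common denominator at most $e^{O(s)}$. The conjugates of its entries have modulus at most $e^{O(s)}$, and its nonzero entries have modulus at least $e^{-O(s)}$ (Liouville's inequality). We write $\|\cdot\|$ for the maximum norm, and $\beta\cdot z=\sum\beta_iz_i$.

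\subsection{The auxiliary form.}

\begin{lemma} \label{Aux}
Let $H,J$ be integers, with $H$ sufficiently large and $H^2 \le J \le H^{41}$. Put $T=J^{18}$ and $r=e^{-4J}$. Let $n \in \{1,2\}$ and $\omega=(\omega_1,\ldots,\omega_n)$. Let $\beta=(\beta_1,\ldots,\beta_n)$ have algebraic entries, rational if $n=2$, and suppose that
\[
[k(\beta):k] \le 80, \qquad h(\beta_i) \le H, \qquad
|u-\beta\cdot\omega| \le \exp(-J^{20}).
\]
Then there is a nonzero homogeneous $Q \in k(\beta)[z_1,\ldots,z_n]$, of degree $m<T$ and height $O(TH)$, such that
\begin{equation} \label{Small}
|Q(\omega+w)| \ \le \ e^{-JT/3} \qquad \text{whenever } \|w\| \le r .
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=u-\beta\cdot\omega$, so that $|\delta| \le r^T$. We have $\|\beta\|=O(1)$; for $n=2$ this is because $\omega_1,\omega_2$ are independent over $\RR$. For $j \ge 1$ write $j\alpha=(x_j,y_j)$, a pair of height $O(j^2)$. Since $\alpha$ is nontorsion, the $x_j$ are distinct and $y_1 \ne 0$.

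Put $R=J^6$ and $L=J^{16}$, so that $T=R^3=LJ^2$. Consider polynomials $\Phi \in \ZZ[X_0,\ldots,X_n]$ of degree $<R$ in $X_0$ and degree $<L$ in each other variable. For $1 \le j \le R$ the function
\[
F_j(z) \ = \ \Phi\big(\wp(ju+\beta\cdot z),\,\wp(u+z_1),\ldots,\wp(u+z_n)\big)
\]
is holomorphic near $0 \in \CC^n$. By its \emph{order} we mean its order of vanishing at $0$.

\smallskip
\emph{Step 1: Heights of Taylor coefficients.}
Write $z_0=\beta\cdot z-u$ and
\[
\widetilde F_j(z) \ = \ \big(2\wp(z_0)-2x_{j+1}\big)^{2R}F_j(z).
\]
Since $x_1 \ne x_{j+1}$, this has the same order as $F_j$. The addition formula reads
\[
\wp(ju+\beta\cdot z) \ = \
\Big(\frac{\wp'(z_0)-y_{j+1}}{2\wp(z_0)-2x_{j+1}}\Big)^2-\wp(z_0)-x_{j+1}.
\]
So if $\Phi$ is a monomial, $\widetilde F_j$ is an integer polynomial of degree $O(R)$ in $x_{j+1},y_{j+1}$ and of degree $O(L)$ in the quantities
\[
\wp(z_0),\quad \wp'(z_0),\quad \wp(u+z_i),\quad \wp'(u+z_i),\quad \beta_i,\quad g_2/2
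\qquad (1 \le i \le n).
\]
Its length (the sum of the moduli of its coefficients) is $e^{O(R)}$. Since $\wp''=6\wp^2-g_2/2$, each of the first $T$ differentiations raises the second degree by at most $2$, does not raise the first, and multiplies the length by $O(T)$. Now set $z=0$. For each $j \le R$, the Taylor coefficients of $\widetilde F_j$ of total degree $<T$, for all monomials $\Phi$ together, form a tuple in $k(\beta)$ of height
\[
O(Rj^2+TH+T\log T) \ = \ O(TH).
\]

\smallskip
\emph{Step 2: Choice of $\Phi$.}
We find $\Phi \ne 0$, with coefficients of modulus at most $e^{O(TH)}$, such that $F_1,\ldots,F_J$ have order at least $T$. There are $V=RL^n$ unknown coefficients and at most $JT^n \le V/J$ linear conditions. By Step 1, after clearing denominators, the conditions are given by linear forms whose coefficients are algebraic integers with all conjugates bounded by an integer $B=e^{O(TH)}$. The real and imaginary parts of the conjugates of these forms make up $O(V/J) \le V/2$ real forms.

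Put $Y=4VB$. On $\{0,\ldots,Y\}^V$, each real form takes its values in a union of $Y^2$ intervals of length $1/2$. As $(Y+1)^V>(Y^2)^{V/2}$, two vectors give values in the same intervals. At their difference, each of the original forms is an algebraic integer whose conjugates all have modulus less than $1$, so it is $0$.

\smallskip
\emph{Step 3: Choice of $Q$.}
Expand
\[
\Phi \ = \ \sum_{\mathbf e} p_{\mathbf e}(X_0)\prod_{i=1}^n (X_i-x_1)^{e_i},
\]
and choose $\mathbf e$ with $p_{\mathbf e} \ne 0$ and $|\mathbf e|=\sum e_i$ minimal. Then $|\mathbf e|<2L<T$, and the coefficient of $z^{\mathbf e}$ in $F_j$ is $p_{\mathbf e}(x_j)\,y_1^{|\mathbf e|}$. Since $\deg p_{\mathbf e}<R$, this is nonzero for some $j \le R$.

From now on let $j$ be the \emph{least} index for which the order $m$ of $F_j$ is less than $T$. Then $J<j \le R$. Let $Q$ be the homogeneous part of $F_j$ of degree $m$. The corresponding part of $\widetilde F_j$ is $(2x_1-2x_{j+1})^{2R}Q$, so $Q$ has coefficients in $k(\beta)$ and height $O(TH)$, by Steps 1 and 2.

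\smallskip
\emph{Step 4: Proof of $(\ref{Small})$.}
Choose $u_j \equiv ju \pmod{\Lambda}$ in a fixed period parallelogram. Let $\sigma$ be the Weierstrass sigma function. Recall that $\sigma^2$ and $\sigma^2\wp$ are entire, have no common zero, and are bounded by $e^{O(1+|z|^2)}$. Therefore
\begin{align*}
G(s,z) \ = \ & \sigma(u_j+s+\beta\cdot z)^{2R}\prod_{i=1}^n\sigma(u+z_i)^{2L} \\
& \times \Phi\big(\wp(u_j+s+\beta\cdot z),\,\wp(u+z_1),\ldots,\wp(u+z_n)\big)
\end{align*}
is entire on $\CC\times\CC^n$, and $|G| \le e^{O(TH)}$ for $|s| \le 1$ and $\|z\| \le 4J\|\omega\|+1$.

Let $1 \le \ell \le J$. By periodicity, $G(-\ell\delta,z-\ell\omega)$ is the product of $F_{j-\ell}(z)$ and an entire function, so it has order at least $T$. The Schwarz lemma, applied once in $z$ and once in $s$, gives
\begin{equation} \label{Schwarz}
|G(0,z-\ell\omega)| \ \le \ e^{O(TH)}\big(\|z\|^T+|\delta|\big)
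\qquad (\|z\| \le 1).
\end{equation}
Given $w$ with $\|w\| \le r$, we compare the two functions of one variable
\[
\psi(\zeta)=G(0,\zeta\omega+w), \qquad
\Pi(\zeta)=\prod_{\ell=1}^J\frac{\zeta+\ell}{3J}.
\]
On the circle $|\zeta|=4J$ we have $|\psi| \le e^{O(TH)}$ and $|\Pi| \ge 1$. On each small circle $|\zeta+\ell|=r$ we have $|\psi| \le e^{O(TH)}r^T$ by (\ref{Schwarz}), and
\[
|\Pi| \ \ge \ r\,\frac{(\ell-1)!\,(J-\ell)!}{(6J)^J}
\ \ge \ r\,\frac{(J-1)!}{(12J)^J}
\ \ge \ \frac{r}{J(12e)^J} \ \ge \ r^2 .
\]
By the maximum principle, $|\psi^2/\Pi^T| \le e^{O(TH)}$ inside the large circle and outside the small ones. On $|\zeta|=1/2$ we have $|\Pi| \le e^{-J}$, and hence $|\psi| \le e^{-JT/2+O(TH)}$. This is uniform in $w$, so we may replace $w$ by $\zeta w$:
\[
|G(0,\zeta(\omega+w))| \ \le \ e^{-JT/2+O(TH)} \qquad (|\zeta|=1/2).
\]
The coefficient of $\zeta^m$ in $G(0,\zeta(\omega+w))$ is $\sigma(u_j)^{2R}\sigma(u)^{2nL}Q(\omega+w)$, and by Cauchy's inequality it satisfies a bound of the same form. Finally $\sigma(u) \ne 0$, and $|\sigma(u_j)|^{-2} \ll \max(1,|x_j|) \le e^{O(R^2)}$ because $\sigma^2$ and $\sigma^2\wp$ have no common zero. Thus $|Q(\omega+w)| \le e^{-JT/2+O(TH)}$, which gives (\ref{Small}) since $J \ge H^2$.
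\end{proof}

\subsection{From one period to two.}

The case $n=1$ immediately gives a measure, of a classical kind, for Schneider's theorem that $u/\omega_1$ is transcendental.

\begin{corollary} \label{One}
For every sufficiently large integer $H$, and every algebraic $\beta$ with $[k(\beta):k] \le 80$ and $h(\beta) \le H$, we have $|u-\beta\omega_1|>\exp(-H^{40})$.
\end{corollary}

\begin{proof}
Otherwise Lemma \ref{Aux}, with $J=H^2$, gives $Q=\gamma z_1^m$ with $\gamma \ne 0$ of height $O(TH)$ and $|\gamma\omega_1^m| \le e^{-TH^2/3}$. This violates Liouville's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LinForm}]
Suppose the inequality fails. Apply Lemma \ref{Aux} with $n=2$ and $J=H^{41}$, and factor
\[
Q(1,X) \ = \ \gamma\prod_{\nu}(X-\rho_\nu) \ \in \ k[X].
\]
There are fewer than $T$ factors, and $\log|\gamma| \ge -O(TH)$. The heights of the roots add up to at most the height of the polynomial plus $T\log 2$ \cite[VIII.5.9]{Sil1}. The roots are permuted by conjugation over $k$, so
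\begin{equation} \label{Roots}
\sum_\nu\log^+|\rho_\nu| \ \le \ [k:\QQ]\sum_\nu h(\rho_\nu) \ \ll \ TH .
\end{equation}

Put $\tau=\omega_2/\omega_1$, and average the logarithm of (\ref{Small}) over $w=(0,w_2)$ with $|w_2|=r$. This gives
\[
\sum_\nu\log\max\big(|\rho_\nu-\tau|,\ r/|\omega_1|\big) \ \le \ -JT/4 .
\]
Call a root \emph{close} if $|\rho_\nu-\tau| \le e^{-J/8}$. Every term of the sum is at least $-5J$, and the roots which are not close contribute at least $-JT/8$ in all. So there are at least $T/40$ close roots, counted with multiplicity.

We claim that some close root has multiplicity greater than $T/80$. If not, at least $(T/40)(T/80)$ of the factors of
\[
\Delta \ = \prod_{(\mu,\nu)\,:\,\rho_\mu \ne \rho_\nu}(\rho_\mu-\rho_\nu) \ \in \ k^{\times}
\]
have modulus at most $2e^{-J/8}$. Bounding the others by (\ref{Roots}), we get
\[
\log|\Delta| \ \le \ -JT^2/25600+O(T^2H).
\]
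But (\ref{Roots}) also gives $h(\Delta) \ll T^2H$, so this violates Liouville's inequality.

Let $\rho$ be a close root of multiplicity greater than $T/80$. Its conjugates over $k$ have the same multiplicity, so $[k(\rho):k]<80$, and $h(\rho) \ll H$ by (\ref{Roots}). Then $\beta'=\beta_1+\beta_2\rho$ has height at most $C'H$ for a fixed positive integer $C'$, and
\[
|u-\beta'\omega_1| \ \le \ |u-\beta_1\omega_1-\beta_2\omega_2|+|\beta_2\omega_1|\,|\tau-\rho|
\ \ll \ \exp(-H^{41}/8).
\]
By Corollary \ref{One} the left side exceeds $\exp(-(C'H)^{40})$, which is a contradiction for large $H$.
\end{proof}

\begin{thebibliography}{dJLS26}

\bibitem[Ba75]{Baker} A. Baker, Transcendental number theory, Cambridge University Press, 1975.

\bibitem[BIR08]{BIR} M. Baker, S. Ih, and R. Rumely, A finiteness property of torsion points, Algebra Number Theory 2 (2008), 217--248; arXiv:math/0509485.

\bibitem[BP05]{BP} M. Baker and C. Petsche, Global discrepancy and small points on elliptic curves, Int. Math. Res. Not. (2005), 3791--3834; arXiv:math/0507228.

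\bibitem[DHK02]{DHK} S. David and N. Hirata-Kohno, Recent progress on linear forms in elliptic logarithms, in: A panorama of number theory (G. W\"ustholz, ed.), Cambridge University Press, 2002, 26--37.

\bibitem[dJLS26]{dJLS} R. de Jong, J. Laga, and F. Shokrieh, On logarithmic equidistribution of torsion points on abelian varieties, preprint, arXiv:2611.35871.

\bibitem[FRL06]{FRL} C. Favre and J. Rivera-Letelier, \'Equidistribution quantitative des points de petite hauteur sur la droite projective, Math. Ann. 335 (2006), 311--361.

\bibitem[HS99]{HS} M. Hindry and J. Silverman, Sur le nombre de points de torsion rationnels sur une courbe elliptique, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 97--100.

\bibitem[La88]{Lang} S. Lang, Introduction to Arakelov theory, Springer-Verlag, 1988.

\bibitem[LR99]{LR} M. Laurent and D. Roy, Sur l'approximation alg\'ebrique en degr\'e de transcendance un, Ann. Inst. Fourier 49 (1999), 27--55.

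\bibitem[Ma89]{Mas} D. Masser, Counting points of small height on elliptic curves, Bull. Soc. Math. France 117 (1989), 247--265.

\bibitem[Pe09]{Pet} C. Petsche, Non-archimedean equidistribution on elliptic curves with global applications, Pacific J. Math. 242 (2009), 345--375; arXiv:0710.3957.

\bibitem[Si86]{Sil1} J. Silverman, The arithmetic of elliptic curves, Graduate Texts in Mathematics 106, Springer-Verlag, 1986.

\bibitem[Si94]{Sil2} J. Silverman, Advanced topics in the arithmetic of elliptic curves, Graduate Texts in Mathematics 151, Springer-Verlag, 1994.

\bibitem[Ya23]{Yap} J. W. Yap, Uniform bounds on $S$-integral torsion points for $\mathbb{G}_m$ and elliptic curves, arXiv:2302.01562.

\end{thebibliography}
\end{document}
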